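\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\BC}{\mathbb{C}}\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BF}{\mathbb{F}}\newcommand{\RP}{\mathrm{P}}
\newcommand{\CE}{\mathcal{E}}\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}\newcommand{\CX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}\newcommand{\be}{\mathbf{e}}
\newcommand{\rd}{\mathrm{d}}\newcommand{\Av}{\mathrm{Av}}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Pat}{\mathrm{Pat}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
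\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Schneider's rigid analytic $L$-transforms\\ and cyclotomic $p$-adic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the cyclotomic $p$-adic $L$-function of a newform whose
level is exactly divisible by $p$ is not a linear combination of
Schneider's rigid analytic $L$-transforms, even with algebraic functions
as coefficients. This gives a negative answer to a question going back
to Schneider. For elliptic curves we also rule out a congruence modulo
$p$, on at least one branch of each sign, when $p$ is odd and the
$p$-torsion is irreducible.
\end{abstract}

\section*{Introduction}

Mazur and Swinnerton-Dyer \cite{MSD} attached a $p$-adic $L$-function
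to a modular elliptic curve by means of modular symbols, which are
periods of the complex uniformization of a modular curve. The
construction extends to newforms of higher weight \cite{MTT}. In 1984
Schneider \cite{Sch} proposed a purely $p$-adic construction. He
replaced the modular curve by a Shimura curve with its $p$-adic
uniformization, and the modular symbols by the residues of a rigid
analytic modular form. These residues define a distribution on
$\RP^1(\BQ_p)$, and its Mellin transform is Schneider's $L$-transform.

Schneider's distribution is known to carry arithmetic information.

(1) Teitelbaum \cite{Teit} used it to define an $L$-invariant, which
agrees with the one in the exceptional zero formula for the cyclotomic
$p$-adic $L$-function \cite{IoSp, BDI}.

(2) Klingenberg \cite{Kl} studied the exceptional zero of the
$L$-transform itself.

(3) Bertolini, Darmon, Iovita and Spiess \cite{BDIS} obtained
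anticyclotomic $p$-adic $L$-functions by taking Mellin transforms along
tori that come from imaginary quadratic fields.

\noindent These results do not decide whether Schneider's construction
yields the cyclotomic $p$-adic $L$-function. That problem goes back to
\cite{Sch}; see \cite{BD} for a survey of both constructions. We know
of no answer in the literature, and we formulate the problem as follows.

Let $h$ be a newform of even weight $k\geq2$ on $\Gamma_0(N)$, with
$p\,\|\,N$, and let $L_p(h,s)$ be its cyclotomic $p$-adic $L$-function.
Suppose that $h$ transfers to a definite quaternion algebra $B$ over
$\BQ$ that is split at $p$. Each isomorphism
$\iota:B\otimes\BQ_p\cong \mathrm{M}_2(\BQ_p)$ then gives a rigid
analytic modular form, and so an $L$-transform $L^{\Sch}_\iota(h,s)$.
As $\iota$ varies continuously, the question concerns uncountably many
candidates for each $h$.

\begin{ques}\label{ques}
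Can $\iota$ be chosen so that $L^{\Sch}_\iota(h,s)$ equals $L_p(h,s)$,
up to a non-zero constant or an elementary factor such as
$c\langle t\rangle^s$?
\end{ques}

We show that this never happens, and that no combination of such
transforms works either. Put $G=1+2p\BZ_p$. We regard all Mellin
transforms as functions of a character $\chi$ of $G$. The branches of
the cyclotomic $p$-adic $L$-function are denoted by $L_p(h,\eta)$,
where $\eta$ is a character of the torsion subgroup of $\BZ_p^\times$.
Let $\CE$ be the ring of finite sums $\sum_t d_t\chi(t)$ with $t\in G$
and $d_t\in\BC_p$. By a \emph{Schneider transform} we mean the
transform of any rigid analytic form of any even weight, for any
definite quaternion algebra over $\BQ$, any level, any $\iota$ and any
branch. In weight $2$ we allow every discrete cocompact subgroup of
$\PGL(2,\BQ_p)$. See Definition \ref{def:sch}.

\begin{thm}\label{thm:A} $($Theorem \ref{thm:main} and Corollary
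\ref{cor:main}$)$ Let $p$ be any prime, $h$ a newform of even weight on
$\Gamma_0(N)$ with $p\,\|\,N$, and $S_1,\dots,S_r$ Schneider
transforms. Let $Q\in\CE[X,Y_1,\dots,Y_r]$ have total degree $d\geq1$
and a non-zero coefficient at $X^d$. Then for every $\eta$
$$Q(L_p(h,\eta),S_1,\dots,S_r)\neq0.$$
In particular $L_p(h,\eta)$ is not a linear combination of
$1,S_1,\dots,S_r$ with coefficients algebraic over $\CE$, and the
answer to Question \ref{ques} is negative.
\end{thm}

In weight $2$ both constructions are integral, so one might still hope
for a congruence.

\begin{thm}\label{thm:B} $($=Theorem \ref{thm:modp}$)$ Let $E$ be an
elliptic curve over $\BQ$ with multiplicative reduction at an odd prime
$p$, and assume that $E[p]$ is irreducible. For each sign there is a
character $\eta$ of that sign such that $L_p(E,\eta)$ is not congruent
to any integral combination of Schneider transforms of weight $2$. When
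$p=3$ this holds for both branches.
\end{thm}

Both proofs exploit the fact that the residues of a rigid analytic form
are determined by their values on a finite graph. For Theorem
\ref{thm:A} we measure $p$-adic distributions with an archimedean
absolute value. Since $B$ is definite, Schneider's distribution is
bounded on balls. On the other hand, the modular symbols of denominator
$p^n$ have limiting Fourier coefficients which are not square summable.
This remains true after projecting to one branch and multiplying by an
element of $\CE$. The computation of these coefficients is an additive
form of the twisted first moments of Rohrlich \cite{Ro} and
Luo--Ramakrishnan \cite{LR}. Bounding a higher moment from below by
twisted first moments is the method of Rudnick and Soundararajan
\cite{RS}. The variance of modular symbols is known to grow on average
over denominators \cite{PR} and along prime denominators \cite{BFKMMS},
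but these results do not cover the sums needed here.

For Theorem \ref{thm:B} we count the patterns that a measure modulo $p$
displays on the $p^m$ sub-balls of a ball. For Schneider's measures the
count is polynomial in $p^m$, as in Cobham's bound for automatic
sequences \cite{Cob}. For the cyclotomic measure we prove that it is
exponential in $p^m$ (Theorem \ref{thm:entropy}). This is a
quantitative counterpart of non-vanishing theorems modulo $p$ such as
that of Ash and Stevens \cite{AS}. It is deduced from Darmon's
measure-valued modular symbols \cite{Da} and the bounded generation
theorem of Carter, Keller and Paige \cite{Mor}.

Our results have two limits. Theorem \ref{thm:A} does not assert
algebraic independence, and it does not exclude that the two functions
differ by an unspecified unit of the Iwasawa algebra. For $p\geq5$ we
cannot prescribe the branch in Theorem \ref{thm:B}. The statement for
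the trivial branch would imply the vanishing of the analytic
$\mu$-invariant predicted by Greenberg; see \cite{Gr} for recent work
on that conjecture.

Section \ref{sec:cyc} recalls the cyclotomic $p$-adic $L$-function. In
Section \ref{sec:sch} we define Schneider transforms and bound them.
Section \ref{sec:fourier} contains the Fourier analysis of modular
symbols, and Section \ref{sec:pat} the count of patterns. The two
theorems are proved in Section \ref{sec:compare}.

\section*{Notations}

Put $p'=p$ if $p$ is odd and $p'=4$ if $p=2$, so that $G=1+p'\BZ_p$.
Let $\Delta$ be the torsion subgroup of $\BZ_p^\times$. We write
$x=\omega(x)\langle x\rangle$ according to
$\BZ_p^\times=\Delta\times G$. The map $x\mapsto\langle x\rangle$ is
injective on the positive rational numbers in $\BZ_p^\times$. A
character of $\Delta$ is extended to $\BZ_p^\times$ through $\omega$.

For $p^n\geq p'$ put $G_n=G/(1+p^n\BZ_p)$, and let $\Av_n$ denote the
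average over $a\in G_n$. Put $\be(x)=\exp(2\pi ix)$. A function on
$\BQ/\BZ$ is evaluated on $\BQ_p$ by means of
$\BQ_p/\BZ_p=\BZ[1/p]/\BZ$.

Fix embeddings of $\overline{\BQ}$ into $\BC$ and $\BC_p$, and an
isomorphism of fields $\BC_p\cong\BC$ compatible with them.
\emph{The symbol $|\cdot|$ always denotes the complex absolute value.}
Let $\CO$ be the valuation ring of $\BC_p$ and $\fm$ its maximal ideal.

\section{Cyclotomic $p$-adic $L$-functions}\label{sec:cyc}

\subsection{Distributions and Mellin transforms}

Let $\CX$ be the space of continuous characters $G\to\BC_p^\times$. It
is a rigid analytic open disc, so its ring of analytic functions is a
domain. An analytic function that vanishes at all characters
$x\mapsto x^s$ ($s\in\BZ_p$) is zero. For $t\in G$ let $[t]$ be the
function $\chi\mapsto\chi(t)$. These functions are linearly
independent, and they span the ring $\CE$.

By a \emph{distribution} we mean a finitely additive function on
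compact open sets. To an analytic function $F$ on $\CX$ there
corresponds a unique distribution $\nu_F$ on $G$ such that
$F(\chi)=\int\chi\,\rd\nu_F$ for all $\chi$ of finite order. We have
\begin{equation}\label{eq:transl}
\nu_{[t]F}(U)=\nu_F(t^{-1}U).
\end{equation}
We define a seminorm $\|F\|_n$ by either side of Parseval's identity
\begin{equation}\label{eq:parseval}
\|F\|_n^2:=\Av_n\,|\nu_F(a+p^n\BZ_p)|^2
=\frac1{(\#G_n)^2}\sum_{\chi\in\widehat{G}_n}|F(\chi)|^2 .
\end{equation}

\subsection{The $p$-adic $L$-function of a newform}\label{ss:mtt}

Let $h=\sum_{m\geq1}a_m\be(mz)$ be a normalized newform of even weight
$k$ on $\Gamma_0(N)$, where $N=pM$ and $p\nmid M$. Then
$a_p=\epsilon_hp^{k/2-1}$ with $\epsilon_h=\pm1$. Put
$\lambda_h(m)=a_mm^{(1-k)/2}$ and
$$I_h(r)=\int_0^\infty h(r+iy)\,y^{k/2}\,\frac{\rd y}{y}
\qquad(r\in\BQ/\BZ).$$

Let $\mu_h$ be the locally analytic distribution on $\BZ_p^\times$
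attached to $h$ and $a_p$ in \cite[Chapter I, \S\S10--11]{MTT}, with
its even and odd parts divided by periods. As $p$ divides $N$, the
defining formula has a single term. For the central moment it reads
\begin{equation}\label{eq:mtt}
\int_{a+p^n\BZ_p}x^{k/2-1}\,\rd\mu_h
=\epsilon_h^n\sum_{\pm}\frac{I_h(a/p^n)\pm I_h(-a/p^n)}{\Omega_h^\pm}
\qquad(a\in\BZ_p^\times,\ n\geq1),
\end{equation}
where the $\Omega^\pm_h$ are non-zero constants. For a character $\eta$
of $\Delta$ we define an analytic function on $\CX$ by
$$L_p(h,\eta)(\chi)=\int_{\BZ_p^\times}
x^{k/2-1}\eta(x)\chi(\langle x\rangle)\,\rd\mu_h(x).$$
The factor $x^{k/2-1}$ only moves the origin to the central point. By
\eqref{eq:mtt} there is a constant $C_{h,\eta}\neq0$ such that
\begin{equation}\label{eq:branch}
\nu_{L_p(h,\eta)}(a+p^n\BZ_p)
=C_{h,\eta}\,\epsilon_h^n\sum_{\zeta\in\Delta}\eta(\zeta)I_h(\zeta a/p^n)
\qquad(a\in G,\ p^n\geq p').
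\end{equation}

\section{Schneider transforms}\label{sec:sch}

\subsection{Harmonic cocycles}

A \emph{ball} in $\RP^1(\BQ_p)$ is a set $g\BZ_p$ with
$g\in\PGL(2,\BQ_p)$. Thus the balls are the sets $a+p^n\BZ_p$
($a\in\BQ_p$, $n\in\BZ$) and their complements. They correspond to the
oriented edges of the Bruhat--Tits tree.

For even $k\geq2$ let $\CP_k$ be the space of polynomials over $\BC_p$
of degree at most $k-2$. The group $\PGL(2,\BC_p)$ acts on it by
$$(P|g)(x)=(\det g)^{1-k/2}(cx+d)^{k-2}P(gx),\qquad g=\mat abcd.$$
A \emph{harmonic cocycle} of weight $k$ is a function $c$ from the set
of balls to the dual of $\CP_k$ such that
\begin{equation}\label{eq:harm}
c(\RP^1(\BQ_p)\smallsetminus U)=-c(U),\qquad
c(g\BZ_p)=\sum_{b=0}^{p-1}c\big(g(b+p\BZ_p)\big)
\end{equation}
for all $U$ and $g$. In weight $2$ this is just a distribution on
$\RP^1(\BQ_p)$ of total mass zero.

Let $\Gamma$ be a discrete cocompact subgroup of $\PGL(2,\BQ_p)$. We
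say that $c$ is \emph{$\Gamma$-invariant} if
$c(\gamma U)(P)=c(U)(P|\gamma)$ for all $\gamma\in\Gamma$. A rigid
analytic modular form $f$ of weight $k$ for $\Gamma$ gives such a
cocycle: $c(U)(P)$ is the residue of $P(z)f(z)\rd z$ on the annulus
corresponding to $U$. A $\Gamma$-invariant cocycle extends canonically
to a locally analytic distribution $\mu_c$ with
$\int_UP\,\rd\mu_c=c(U)(P)$ for $P\in\CP_k$ \cite{Sch,Teit}.

\begin{defn}\label{def:sch}
Assume that either $k=2$, or $\Gamma$ is contained in the image of
$\iota(B^\times)$ for a definite quaternion algebra $B$ over $\BQ$ and
an isomorphism $\iota:B\otimes\BQ_p\cong\mathrm{M}_2(\BQ_p)$. A
\emph{Schneider transform} is an analytic function on $\CX$ of the form
$$S(\chi)=\int_{\BZ_p^\times}P(x)\eta(x)\chi(\langle x\rangle)\,\rd\mu_c(x),$$
where $c$ is a $\Gamma$-invariant harmonic cocycle of weight $k$,
$P\in\CP_k$, and $\eta$ is a character of $\Delta$.
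\end{defn}

The function $L_\iota^{\Sch}(h,s)$ in Question \ref{ques}, centred in
the same way as $L_p(h,\eta)$, is the case where $P=x^{k/2-1}$ and $c$
comes from the Jacquet--Langlands transfer of $h$. An integral over
$p^j\BZ_p^\times$ becomes an integral over $\BZ_p^\times$ after
conjugating $\Gamma$. So the variants obtained by integrating over a
finite union of such sets are sums of Schneider transforms.

\subsection{An archimedean bound}

\begin{prop}\label{prop:bounded}
If $S$ is a Schneider transform, then $|\nu_S(a+p^n\BZ_p)|$ is bounded
independently of $a$ and $n$. In particular $\sup_n\|S\|_n<\infty$.
\end{prop}
\begin{proof}
For a ball $U\subset G$ we have
\begin{equation}\label{eq:nuS}
\nu_S(U)=\sum_{\zeta\in\Delta}\eta(\zeta)\,c(\zeta U)(P).
\end{equation}
Hence it suffices to bound $|c(U)(P)|$ over all balls $U$. As $\Gamma$
is cocompact, every ball is of the form $\gamma U_j$, where
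$\gamma\in\Gamma$ and $U_j$ belongs to a fixed finite list. Since
$c(\gamma U_j)(P)=c(U_j)(P|\gamma)$, we have to show that the orbit
$P|\Gamma$ is bounded in $\CP_k$, regarded as a complex vector space.

This is clear if $k=2$. Otherwise, the homomorphism
$B\to\mathrm{M}_2(\BC_p)\cong\mathrm{M}_2(\BC)$ given by $\iota$
extends to a homomorphism of $\BR$-algebras
$B\otimes\BR\to\mathrm{M}_2(\BC)$. The group
$(B\otimes\BR)^\times/\BR^\times$ is compact. Therefore $\Gamma$ lies
in a compact subgroup of $\PGL(2,\BC)$, and its orbits are bounded.
\end{proof}

\section{Fourier coefficients of modular symbols}\label{sec:fourier}

\subsection{The limiting coefficients}

Let $h$ be as in Section \ref{ss:mtt}. Put
$V_k(x)=\int_x^\infty e^{-2\pi y}y^{k/2-1}\rd y$ for $x\geq0$. This
function is positive, decreasing and of rapid decay. For
$x\in\BZ_p^\times$ put
$$A_h(x)=\begin{cases}V_k(0)\,\lambda_h(x)\,x^{-1/2}&
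\text{if $x$ is a positive integer,}\\ 0&\text{otherwise.}\end{cases}$$

\begin{lem}\label{lem:fourier}
For all $u,b\in\BZ_p^\times$ we have
$$\lim_{n\to\infty}\Av_n\big(I_h(ua/p^n)\,\be(-ba/p^n)\big)=A_h(b/u).$$
\end{lem}
\begin{proof}
Write $q=p^n$ and assume that $q>p'$. For an integer $a$ prime to $p$
choose integers $x,x'$ with $Max+qx'=-1$. Then
$W=\mat{Mx}{x'}{Mq}{-Ma}$ is an Atkin--Lehner matrix of determinant $M$
for $\Gamma_0(N)$, and it sends $a/q+iy$ to $x/q+iy'$, where
$y'=1/(Mq^2y)$. Consequently
$$h(a/q+iy)\,y^{k/2}=w\,h(x/q+iy')\,y'^{\,k/2},$$
with a sign $w$ depending only on $h$. We split the integral defining
$I_h$ at $y=q^{-3/2}$ and apply this identity to the lower part. After
replacing $a$ by $ua$ we obtain
\begin{equation}\label{eq:afe}
I_h\Big(\frac{ua}q\Big)=
\sum_{m\geq1}\frac{\lambda_h(m)}{\sqrt m}\,
\be\Big(\frac{mua}q\Big)V_k\Big(\frac m{q^{3/2}}\Big)
+w\sum_{m\geq1}\frac{\lambda_h(m)}{\sqrt m}\,
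\be\Big(\frac{-m(Mua)^{-1}}q\Big)V_k\Big(\frac m{Mq^{1/2}}\Big).
\end{equation}
We multiply by $\be(-ba/q)$ and average each sum over $a\in G_n$. We
shall use Deligne's bound in the form
$|\lambda_h(m)|/\sqrt m\ll m^{-2/5}$, and the estimate
$\sum_{j\geq1}j^{-2/5}V_k(j/X)\ll X^{3/5}$ for $X\geq1$.

For $z\in\BZ_p$ we have
\begin{equation}\label{eq:orth}
\Av_n\,\be(za/q)=\begin{cases}\be(z/q)&\text{if }z\in(q/p')\BZ_p,\\
0&\text{otherwise.}\end{cases}
\end{equation}
So in the first sum of \eqref{eq:afe} only the terms $m=m_n+jq/p'$ with
$j\geq0$ survive, where $m_n$ is the least positive integer congruent
to $b/u$ modulo $q/p'$. Those with $j\geq1$ contribute
$$\ll\sum_{j\geq1}(jq)^{-2/5}\,V_k\Big(\frac j{p'q^{1/2}}\Big)
\ll q^{-2/5+3/10}=q^{-1/10}.$$
If $b/u$ is a positive integer, then $m_n=b/u$ for large $n$, and the
term $j=0$ tends to $A_h(b/u)$. If not, then $m_n\to\infty$ and this
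term tends to $0$.

In the second sum of \eqref{eq:afe} we meet averages
$\Av_n\,\be((-ba+za^{-1})/q)$ with $z\in\BZ_p$. Detecting the condition
$a\equiv1\pmod{p'}$ by additive characters, we rewrite such an average
as
$$\frac1q\sum_{j=0}^{p'-1}\be(-j/p')\sum_{a\in(\BZ/q\BZ)^\times}
\be\Big(\frac{(-b+jq/p')a+za^{-1}}q\Big).$$
The inner sum is a Kloosterman sum of prime power modulus whose first
argument is a unit. By Sali\'e's estimate it is $O(q^{1/2})$, uniformly
in $z$ (see \cite[Chapter 12]{IK}). Thus the second sum contributes
$O(q^{-1/2+3/10})$, which tends to $0$.
\end{proof}

\subsection{Growth of the mean square}

We need the following consequence of Rankin--Selberg theory. Let
$\pi_1,\dots,\pi_e$ be distinct unitary cuspidal representations of
$\GL(2)$ over $\BQ$ attached to holomorphic newforms, with normalized
Hecke eigenvalues $\lambda_{\pi_i}(\ell)$. Then, as $s\to1^+$,
\begin{equation}\label{eq:RS}
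\sum_{\ell\text{ prime}}
\frac{\lambda_{\pi_i}(\ell)\overline{\lambda_{\pi_j}(\ell)}}{\ell^s}
=\delta_{ij}\log\frac1{s-1}+O(1).
\end{equation}
Indeed, at $s=1$ the function $L(s,\pi_i\times\widetilde\pi_j)$ has a
simple pole if $i=j$, and is holomorphic and non-zero otherwise
\cite{JS,Sha}. The higher prime powers in its logarithm contribute
$O(1)$ by Deligne's bound.

\begin{prop}\label{prop:growth}
Let $(h_1,\eta_1),\dots,(h_e,\eta_e)$ be distinct pairs, where each
$h_i$ is a newform of even weight $k_i$ as in Section \ref{ss:mtt} and
each $\eta_i$ is a character of $\Delta$. Let $D_1,\dots,D_e\in\CE$ be
not all zero, and put $L=\sum_iD_iL_p(h_i,\eta_i)$. Then
$\|L\|_n\to\infty$ as $n\to\infty$ through even integers.
\end{prop}
\begin{proof}
Write $C_{h_i,\eta_i}D_i=\sum_{t\in T}d_{i,t}[t]$, where $T$ is a
finite non-empty subset of $G$, and for each $t\in T$ some $d_{i,t}$ is
non-zero. For even $n$, \eqref{eq:transl} and \eqref{eq:branch} give
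$$\nu_L(a+p^n\BZ_p)=\sum_{i,t,\zeta}d_{i,t}\,\eta_i(\zeta)\,
I_{h_i}(\zeta t^{-1}a/p^n).$$
Let $b\in G$. By Lemma \ref{lem:fourier}, the inner product of this
function of $a\in G_n$ with $\be(ba/p^n)$ tends to
$$\beta(b)=\sum_{i,t,\zeta}d_{i,t}\,\eta_i(\zeta)\,A_{h_i}(bt/\zeta).$$
By \eqref{eq:orth}, the functions $a\mapsto\be(ba/p^n)$ for finitely
many distinct $b$ are orthonormal on $G_n$ once $n$ is large. Bessel's
inequality therefore yields
\begin{equation}\label{eq:bessel}
\liminf_{n\text{ even}}\|L\|_n^2\geq\sum_{b\in G}|\beta(b)|^2 .
\end{equation}

We now choose frequencies $b$ to which only one element of $T$
contributes. Write $t\prec t'$ if $t/t'=\langle r\rangle$ for a
rational number $r\in\BZ_p^\times$ with $0<r<1$. This is a strict
partial order. Let $t_0$ be a maximal element of $T$. For each $t\in T$
there is at most one positive rational $r_t$ with
$t/t_0=\langle r_t\rangle$, and $r_t\leq1$ whenever it exists.

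Let $\ell\neq p$ be a prime that divides the denominator of no $r_t$,
and put $b_\ell=\langle\ell\rangle/t_0$. Suppose that
$b_\ell t/\zeta$ is a positive integer $m$. Then
$t/t_0=\langle m/\ell\rangle$, so $r_t=m/\ell$. By the choice of $\ell$
this number is an integer, and hence it is $1$. Thus $t=t_0$, $m=\ell$
and $\zeta=\omega(\ell)^{-1}$. It follows that
$$\beta(b_\ell)=\ell^{-1/2}\sum_ix_i\,\lambda_{h_i}(\ell)\,\eta_i(\ell)^{-1},
\qquad x_i=V_{k_i}(0)\,d_{i,t_0},$$
and the $x_i$ are not all zero.

Let $\pi_i$ be the representation attached to
$h_i\otimes\eta_i^{-1}$. Its component at $p$ is the twist of the
Steinberg representation by a unique character, whose restriction to
$\BZ_p^\times$ determines $\eta_i$. So $\pi_i$ determines the pair
$(h_i,\eta_i)$, and the $\pi_i$ are distinct. By \eqref{eq:RS}
$$\sum_\ell|\beta(b_\ell)|^2\ell^{1-s}
=\Big(\sum_i|x_i|^2\Big)\log\frac1{s-1}+O(1).$$
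As the $b_\ell$ are distinct, the right hand side of \eqref{eq:bessel}
is infinite.
\end{proof}

\section{Patterns of measures modulo $p$}\label{sec:pat}

In this section $p$ is odd.

\subsection{Patterns of Schneider's measures}

Let $\nu$ be an $\CO$-valued distribution on $Y$, where $Y$ is $G$ or
$\BZ_p^\times$. A \emph{pattern of depth $m$} of $\nu$ is a function
$$\BZ/p^m\BZ\to\CO/\fm,\qquad
t\mapsto\nu(a+p^nt+p^{n+m}\BZ_p)\bmod\fm,$$
with $a\in Y$ and $n\geq1$. Let $\Pat_m(\nu)$ be the number of distinct
patterns of depth $m$. It depends only on $\nu$ modulo $\fm$.

An \emph{integral combination of Schneider transforms of weight $2$} is
a finite sum $\sum_jx_j[t_j]S_j$, where $x_j\in\CO$, $t_j\in G$, and
$S_j$ is a Schneider transform with $k=2$, $P=1$ and an $\CO$-valued
cocycle. Two analytic functions $F$ and $F'$ are \emph{congruent} if
$\nu_F$ and $\nu_{F'}$ are $\CO$-valued and agree modulo $\fm$.

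\begin{lem}\label{lem:poly}
If $S$ is an integral combination of Schneider transforms of weight
$2$, then there is a constant $C$ such that $\Pat_m(\nu_S)\leq p^{Cm}$
for all $m\geq1$.
\end{lem}
\begin{proof}
We have $\Pat_m(\nu+\nu')\leq\Pat_m(\nu)\Pat_m(\nu')$. So by
\eqref{eq:transl} and \eqref{eq:nuS} it suffices to treat
$U\mapsto c(zU)$, where $z\in\BZ_p^\times$ and $c$ is an $\CO$-valued
cocycle invariant under a cocompact group $\Gamma$. Each of its
patterns has the form $t\mapsto c(g(t+p^m\BZ_p))$ with
$g\in\PGL(2,\BQ_p)$. This function depends only on $\Gamma gK_m$, where
$K_m$ is the kernel of $\PGL(2,\BZ_p)\to\PGL(2,\BZ/p^m\BZ)$. The number
of such double cosets is $O(p^{3m})$.
\end{proof}

\subsection{Measure-valued modular symbols}\label{ss:ms}

Let $E$ be an elliptic curve over $\BQ$ of conductor $N=pM$ with
$p\nmid M$, and assume that $E[p]$ is irreducible. Let $h$ be its
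newform. Fix a sign $\pm$. Put $I_h(\infty)=0$ and, for
$r,s\in\RP^1(\BQ)$,
$$\varphi\{r,s\}=
\frac{\big(I_h(s)\pm I_h(-s)\big)-\big(I_h(r)\pm I_h(-r)\big)}{\Omega_h^\pm}.$$
This is the modular symbol of $E$ of sign $\pm$. It is invariant under
$\Gamma_0(N)$, and the operators $T_\ell$, $U_p$ and $W_p$ act on it by
$a_\ell$, $a_p$ and $-a_p$, where $a_p^2=1$. The map
$\Phi(\gamma)=\varphi\{r,\gamma r\}$ is a homomorphism on
$\Gamma_0(N)$ that does not depend on $r$. We normalize $\Omega_h^\pm$
so that the image of $\Phi$ is $\BZ$. With these periods we write
$L_p(E,\eta)$ for $L_p(h,\eta)$, and $\mu_E^\pm$ for the part of
$\mu_h$ of sign $\pm$. Thus
$\mu_E^\pm(a+p^n\BZ_p)=a_p^n\varphi\{\infty,a/p^n\}$.

The next lemma is standard; we include the proof.

\begin{lem}\label{lem:noneis}
The symbol $\varphi$ takes values in $\BZ_{(p)}$. For every multiple
$N'$ of $N$, the restriction of $\Phi$ to $\Gamma(N')$ is non-zero
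modulo $p$.
\end{lem}
\begin{proof}
There is a prime $\ell\equiv1\pmod N$ with
$a_\ell\not\equiv\ell+1\pmod p$. Otherwise, by Chebotarev's theorem,
the absolute Galois group of $\BQ(\mu_N)$ would act unipotently on
$E[p]$, and hence trivially by irreducibility. The Galois action on
$E[p]$ would then be abelian, and would preserve the two eigenlines of
complex conjugation. This is impossible.

For such $\ell$, each of the $\ell+1$ standard matrices $\delta$
defining $T_\ell$ sends every cusp to a $\Gamma_1(N)$-equivalent one.
Therefore
$$(a_\ell-\ell-1)\varphi\{r,s\}
=\sum_\delta\big(\varphi\{s,\delta s\}-\varphi\{r,\delta r\}\big)
\in\Phi(\Gamma_1(N)).$$
This proves the first assertion. As $\varphi$ takes the value $1$, it
also shows that $\Phi(\Gamma_1(N))\not\subset p\BZ$.

Put $u(x)=\mat1x01$ and $\bar u(y)=\mat10y1$. The group $\Gamma_1(N)$
is generated by $\Gamma(N')$, $u(1)$ and $\bar u(N)$. Indeed, this can
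be checked modulo each prime power in $N'$. At a prime not dividing
$N$, elementary matrices generate $\SL(2)$. At a prime dividing $N$,
one uses the Gauss decomposition and the identity
$$u(x)\bar u(y)=\bar u(y/t)\,\mathrm{diag}(t,t^{-1})\,u(x/t),
\qquad t=1+xy.$$
Since $u(1)$ and $\bar u(N)$ each fix a cusp, they are killed by
$\Phi$. So $\Phi(\Gamma(N'))=\Phi(\Gamma_1(N))$.
\end{proof}

Let $\widetilde\Lambda$ be the group of matrices in $\GL(2,\BZ[1/p])$
with positive determinant and with lower left entry in $M\BZ[1/p]$. Let
$\Lambda$ be its subgroup of determinant $1$. Following Darmon
\cite{Da}, we put
$$\mu\{r,s\}(g\BZ_p)=a_p^{\,v_p(\det g)}\,\varphi\{g^{-1}r,g^{-1}s\}
\qquad(g\in\widetilde\Lambda).$$
The group $\widetilde\Lambda$ acts transitively on balls, and the
stabilizer of $\BZ_p$ is $p^{\BZ}\Gamma_0(N)$. So $\mu\{r,s\}$ is well
defined. The two relations \eqref{eq:harm} for it are the eigenvalue
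equations for $W_p$ and $U_p$. Hence $\mu\{r,s\}$ is a
$\BZ_{(p)}$-valued distribution on $\RP^1(\BQ_p)$. Writing
$(g\nu)(U)=\nu(g^{-1}U)$, we have
$$\mu\{r,s\}+\mu\{s,t\}=\mu\{r,t\},\qquad
\mu\{gr,gs\}=a_p^{\,v_p(\det g)}\,g\mu\{r,s\}\quad(g\in\widetilde\Lambda).$$

Put $\mu=\mu\{\infty,0\}$. Its restriction to $\BZ_p^\times$ is
$\pm\mu_E^\pm$, and
\begin{equation}\label{eq:scale}
\mu(pU)=a_p\,\mu(U).
\end{equation}
For $\gamma\in\Lambda$ put $\kappa(\gamma)=\mu\{\infty,\gamma\infty\}$.
Then $\kappa(\gamma\gamma')=\kappa(\gamma)+\gamma\kappa(\gamma')$.

\begin{lem}\label{lem:onto}
Let $N'$ be a multiple of $Np^m$. For every function
$F:\BZ/p^m\BZ\to\BF_p$ there is $\gamma\in\Gamma(N')$ such that
$\kappa(\gamma)(t+p^m\BZ_p)\equiv F(t)\pmod p$ for all $t$.
\end{lem}
\begin{proof}
The group $\Gamma(N')$ stabilizes each ball $t+p^m\BZ_p$. So the values
of $\kappa(\gamma)$ on these balls define a homomorphism $\theta$ from
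$\Gamma(N')$ to the additive group of the group ring
$\BF_p[\BZ/p^m\BZ]$. We have
$\kappa(u(1)\gamma u(-1))=u(1)\kappa(\gamma)$, so the image of $\theta$
is an ideal. The augmentation of $\theta(\gamma)$ is
$\kappa(\gamma)(\BZ_p)=\Phi(\gamma)$ modulo $p$. By Lemma
\ref{lem:noneis} the image is not contained in the augmentation ideal.
As this is the unique maximal ideal, $\theta$ is surjective.
\end{proof}

\subsection{Patterns of the cyclotomic measure}

We use two known facts about a subgroup $H$ of finite index in
$\SL(2,\BZ[1/p])$.

(i) (Carter--Keller--Paige, see \cite[Theorem 6.1]{Mor}.) The
elementary matrices lying in $H$ generate a subgroup of finite index,
and there is an integer $R$ such that every element of this subgroup is
a product of at most $R$ of them.

(ii) (Mennicke, Serre, see \cite{Se}.) The group $H$ contains a
principal congruence subgroup.

\begin{lem}\label{lem:short}
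There are positive integers $R$ and $N_0$ with the following property.
For every $\gamma\in\Gamma(N_0)\subset\Lambda$, the distribution
$\kappa(\gamma)$ is a sum of at most $2R$ terms of the form $\pm g\mu$
with $g\in\Lambda$.
\end{lem}
\begin{proof}
Apply (i) to $\Lambda$, and then (ii) to the subgroup obtained. This
gives $R$ and $N_0$ such that every $\gamma\in\Gamma(N_0)$ is a product
$\gamma_1\cdots\gamma_R$ of elementary matrices in $\Lambda$. We have
$$\kappa(\gamma)=\sum_{j=1}^R\gamma_1\cdots\gamma_{j-1}\,\kappa(\gamma_j).$$
If $\gamma_j$ is upper triangular, then $\kappa(\gamma_j)=0$. If it is
lower triangular, then it fixes $0$, and
$\kappa(\gamma_j)=\mu\{\infty,0\}+\mu\{\gamma_j0,\gamma_j\infty\}
=\mu-\gamma_j\mu$.
\end{proof}

\begin{thm}\label{thm:entropy}
Let $E$ be as in Section \ref{ss:ms}. There is $\delta>0$ such that
$\Pat_m(\mu_E^\pm)\geq\exp(\delta p^m)$ for both signs and all
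sufficiently large $m$.
\end{thm}
\begin{proof}
Let $R$ and $N_0$ be as in Lemma \ref{lem:short}, and fix $e$ with
$p^e>4R$. Let $F:\BZ/p^m\BZ\to\BF_p$ be arbitrary. By Lemma
\ref{lem:onto}, applied at depth $e+m$, there is
$\gamma\in\Gamma(N_0)$ such that
$$\kappa(\gamma)(b+p^et+p^{e+m}\BZ_p)\equiv F(t)\pmod p$$
for all $t\in\BZ_p$ and all integers $0\leq b<p^e$. Write
$\kappa(\gamma)=\sum_j\pm g_j\mu$ with at most $2R$ terms. There are at
most $4R$ points $g_j0$ and $g_j\infty$. So we can choose $b$ such that
$b+p^e\BZ_p$ contains none of them.

For each $j$, the ball $g_j^{-1}(b+p^e\BZ_p)$ contains neither $0$ nor
$\infty$. It is therefore of the form $p^i(a+p^n\BZ_p)$ with
$i\in\BZ$, $a\in\BZ_p^\times$ and $n\geq1$. Hence
$$g_j^{-1}(b+p^et)=p^i\big(a+p^n\sigma(t)\big)$$
for a fractional linear transformation $\sigma$ stabilizing $\BZ_p$.
Such a transformation can be written as $\sigma(t)=(xt+y)/(pzt+1)$ with
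$x\in\BZ_p^\times$ and $y,z\in\BZ_p$. It is an isometry of $\BZ_p$, and
these isometries induce at most $p^{3m}$ permutations of $\BZ/p^m\BZ$.
By \eqref{eq:scale},
$$(g_j\mu)(b+p^et+p^{e+m}\BZ_p)
=\pm\mu_E^\pm\big(a+p^n\sigma(t)+p^{n+m}\BZ_p\big),$$
where the sign in front does not depend on $t$.

Thus $F$ is a sum of at most $2R$ functions, each of which is, up to
sign, a pattern of $\mu_E^\pm$ composed with one of these permutations.
There are $p^{p^m}$ functions $F$. We conclude that
$$p^{p^m}\leq\big(1+2p^{3m}\,\Pat_m(\mu_E^\pm)\big)^{2R}.$$
So any $\delta<(\log p)/(2R)$ will do.
\end{proof}

\section{Comparing $p$-adic $L$-functions}\label{sec:compare}

We prove Theorem \ref{thm:A} for combinations of several cyclotomic
$p$-adic $L$-functions at once. Here $p$ is again any prime.

\begin{thm}\label{thm:main}
Let $L=\sum_iD_iL_p(h_i,\eta_i)$ be as in Proposition
\ref{prop:growth}, and let $S_1,\dots,S_r$ be Schneider transforms. Let
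$Q\in\CE[X,Y_1,\dots,Y_r]$ have total degree $d\geq1$ and a non-zero
coefficient at $X^d$. Then $Q(L,S_1,\dots,S_r)\neq0$.
\end{thm}
\begin{proof}
Write $Q=DX^d+\sum_{j=1}^dQ_jX^{d-j}$, where $D\in\CE$ is non-zero and
$Q_j\in\CE[Y_1,\dots,Y_r]$ has degree at most $j$. Suppose that
$Q(L,S_1,\dots,S_r)=0$. Multiplying by $D^{d-1}$ we get
\begin{equation}\label{eq:monic}
(DL)^d+\sum_{j=1}^dD^{j-1}Q_j(S_1,\dots,S_r)\,(DL)^{d-j}=0 .
\end{equation}

Let $\chi$ be of finite order, and put
$\rho(\chi)=1+\sum_i|S_i(\chi)|$. The values of $\chi$ are roots of
unity, so each element of $\CE$ is bounded in absolute value on the set
of such $\chi$. Hence there is a constant $C$, independent of $\chi$,
such that the coefficient of $(DL)^{d-j}$ in \eqref{eq:monic} has
absolute value at most $(C\rho(\chi))^j$ at $\chi$. The usual bound for
the roots of a monic polynomial gives
$$|(DL)(\chi)|\leq2C\rho(\chi).$$
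We square this and sum over the characters of $G_n$. By
\eqref{eq:parseval},
$$\|DL\|_n^2\leq4C^2(r+1)\Big(1+\sum_{i=1}^r\|S_i\|_n^2\Big).$$
The right hand side is bounded in $n$ by Proposition
\ref{prop:bounded}. But $\CE$ is a domain, so the $DD_i$ are not all
zero, and the left hand side is unbounded by Proposition
\ref{prop:growth}. This is a contradiction.
\end{proof}

Let $\mathcal K$ be an algebraic closure of the fraction field of the
ring of analytic functions on $\CX$.

\begin{cor}\label{cor:main}
With $L$ and $S_1,\dots,S_r$ as above, there is no identity
$L=\alpha_0+\alpha_1S_1+\cdots+\alpha_rS_r$ in which the
$\alpha_j\in\mathcal K$ are algebraic over the fraction field of $\CE$.
In particular the answer to Question \ref{ques} is negative for every
$h$, every $p$ and every branch.
\end{cor}
\begin{proof}
Suppose that such an identity holds. Choose a non-zero $D\in\CE$ such
that each $D\alpha_j$ is a root of a monic polynomial $f_j$ over $\CE$.
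Put
$$Q=\prod_{(\beta_0,\dots,\beta_r)}
\big(DX-\beta_0-\beta_1Y_1-\cdots-\beta_rY_r\big),$$
where $\beta_j$ runs through the roots of $f_j$ with multiplicity. The
coefficients of $Q$ are symmetric in the roots of each $f_j$, so they
lie in $\CE$. If $d$ is the number of factors, then $Q$ has total
degree $d$, and its coefficient at $X^d$ is $D^d$. One of the factors
vanishes at $(L,S_1,\dots,S_r)$, contrary to Theorem \ref{thm:main}.

Finally, an identity as in Question \ref{ques} for all $s\in\BZ_p$
would hold on the whole of $\CX$. It would then be an identity of the
above form with $r=1$.
\end{proof}

\begin{rem}
The proof uses nothing about the $S_j$ except that $\|S_j\|_n$ is
bounded. By \eqref{eq:parseval} this property is preserved when $\chi$
is replaced by $\chi^u$ with $u\in\BZ_p^\times$. So such a change of
variable in the Schneider transforms, for example $s\mapsto-s$, does
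not affect the conclusion.
\end{rem}

\begin{thm}\label{thm:modp}
Let $p$ be odd and let $E$ be as in Section \ref{ss:ms}. For each sign
$\pm$ there is a character $\eta$ of $\Delta$ with $\eta(-1)=\pm1$ such
that $L_p(E,\eta)$ is not congruent to any integral combination of
Schneider transforms of weight $2$. When $p=3$ this holds for both
characters of $\Delta$.
\end{thm}
\begin{proof}
Let $\eta$ run through the characters with $\eta(-1)=\pm1$, and put
$\nu_\eta=\nu_{L_p(E,\eta)}$. For $\zeta\in\Delta$ and a compact open
set $U\subset G$, Fourier inversion on $\Delta$ gives
$$\mu_E^\pm(\zeta U)=\frac1{p-1}\sum_\eta\eta(\zeta)^{-1}\nu_\eta(U).$$
So the pattern of $\mu_E^\pm$ at $(\zeta a,n)$, where $a\in G$, is
determined by $\zeta$ and the patterns of the $\nu_\eta$ at $(a,n)$.
Hence
$$\Pat_m(\mu_E^\pm)\leq(p-1)\prod_\eta\Pat_m(\nu_\eta).$$
If every $L_p(E,\eta)$ were congruent to an integral combination of
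Schneider transforms, then the right hand side would be $p^{O(m)}$ by
Lemma \ref{lem:poly}. This contradicts Theorem \ref{thm:entropy}. When
$p=3$ there is only one character of each sign.
\end{proof}

\end{document}
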